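\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{\textit{Claim}}

\newcommand{\define}[1]{\emph{#1}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\condex}[2]{\mathbb{E}({#1}\,\vert\,{#2})}
\newcommand{\lp}{\mathrm{L}}
\newcommand{\inv}{\mathscr{I}}
\newcommand{\hk}{\mathscr{Z}}
\newcommand{\nil}{\mathscr{N}}
\newcommand{\bA}{\mathbf{A}}

\begin{document}

\begin{abstract}
We study the multiple ergodic averages of $k$ commuting actions of a locally compact, second-countable group.
When the differences of the actions being averaged are ergodic, the Host--Kra factors of the individual actions are characteristic.
When $k \ge 3$ and the actions themselves are also ergodic, the characteristic factors are $(k-1)$-step nilspace systems, whatever the group.
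The step is optimal, and without ergodicity the compact extensions in Robertson's description can have any finite homogeneous space as their fiber.
\end{abstract}

\title{Nilpotent Characteristic Factors for Commuting Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Host and Kra \cite{HK} and Ziegler \cite{Zie} showed that, for an ergodic transformation $T$ of a probability space $(X,\mathscr{B},\mu)$, the $\lp^2$ limit of
\begin{equation*}
\frac{1}{N} \sum_{n=1}^N T^n f_1 \cdot T^{2n} f_2 \cdots T^{kn} f_k
\end{equation*}
is unchanged when the $f_i$ are projected onto a certain inverse limit of $(k-1)$-step nilsystems.
Frantzikinakis and Kra \cite{FK} obtained the same conclusion with $T,\dots,T^k$ replaced by commuting transformations $S_1,\dots,S_k$, provided that all the $S_i$ and all the $S_iS_j^{-1}$ with $i \ne j$ are ergodic.

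For commuting actions $T_1,\dots,T_k$ of a non-abelian group $G$ the corresponding averages, proposed by Bergelson, McCutcheon and Zhang \cite{BMZ}, are
\begin{equation}
\label{eqn:average}
\Lambda_N(f_1,\dots,f_k) = \int \prod_{i=1}^k T_{[i,k]}^g f_i \intd m_N(g),
\qquad T_{[i,j]}^g = T_j^g \cdots T_i^g,
\end{equation}
where $m_N$ is the uniform measure on the $N$th set of a F{\o}lner sequence.
The hypothesis of Frantzikinakis and Kra becomes the ergodicity of every $T_{[i,j]}$.
For locally compact, second-countable, amenable $G$, Robertson \cite[Theorem 5.1]{Rob} found characteristic factors $\mathscr{C}_{k,i}$ for \eqref{eqn:average} by repeatedly taking maximal compact extensions, starting from the sets invariant under $T_1$.
He used this construction to prove multiple recurrence when $k = 3$ and $T_1$, $T_2$ and $T_2T_1$ are ergodic.
Zorin-Kranich \cite{ZK} proved that the averages converge, and Austin \cite{Aus} proved multiple recurrence for all $k$ when $G$ is countable and amenable.
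Austin also describes characteristic factors, but in an extension of the system, where ergodicity is generally lost.
Candela and Szegedy \cite{CS} have extended the structure theorem of Host and Kra to nilpotent groups.
As far as we know, none of this work gives a nilpotent description of the factors for \eqref{eqn:average} when $G$ is not abelian.

In this paper we give such a description and show where it stops.
The group $G$ is any locally compact, second-countable group.
If it is not amenable, $m_N$ is a Ces\`aro average of the distributions of a random walk.
We prove the following.
\begin{enumerate}
\item Suppose that $T_{[i,j]}$ is ergodic whenever $j < k$, which for $k = 3$ is Robertson's hypothesis.
Then the Host--Kra factor of order $k-1$ of the single action $T_{[i,k]}$ is characteristic for $f_i$ (Theorem~\ref{thm:hostKra}).
\item Suppose that $k \ge 3$ and every $T_{[i,j]}$ is ergodic.
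Then there are characteristic factors that are $(k-1)$-step nilspace systems, and inverse limits of $(k-1)$-step nilsystems if $G$ is finitely generated (Theorem~\ref{thm:nil}).
In particular $G$ acts on them through a nilpotent group of class at most $k-1$, although nothing of the kind is assumed about $G$.
\item None of the ergodicity assumptions in (1) can be omitted, and (2) fails for $k = 2$ (Proposition~\ref{prop:hypotheses}).
Neither the step nor the class $k-1$ can be lowered (Theorem~\ref{thm:step}).
\end{enumerate}
An intersection of two characteristic factors is characteristic, so (1) and (2) remain true after intersecting with $\mathscr{C}_{k,i}$.

One would most like a theorem of this type with no ergodicity assumption.
The factors must then contain the invariant sets of the various $T_{[i,j]}$, but one could hope that the higher levels of the tower are still abelian.
For abelian acting groups a result in this direction appears in \cite[Section 6]{Box}.
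For amenable groups the hope is false.
We construct, for every $k \ge 2$, systems in which $\mathscr{C}_{k,1}$ is the smallest characteristic factor and its top level has any prescribed finite homogeneous fiber, even over the factors of all shorter averages (Theorem~\ref{thm:compact}).

Our main tools are the cube measures of Host and Kra \cite{HK} and Host \cite{Hos}.
Versions for amenable groups appear in \cite{Aus} and \cite[Section 3]{KKS}.
For a non-abelian group these measures are not symmetric in the directions of the cube, and that symmetry is what nilspace theory requires.
We recover it from the presence of three commuting ergodic actions, by an argument reminiscent of that of Eckmann and Hilton.
The function $f_1$ needs separate treatment, because $T_{[1,k]}$ need not commute with any of the other actions.

Section~\ref{sec:preliminaries} fixes notation and Section~\ref{sec:cubes} develops the cube measures.
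Results (1) and (2) are proved in Sections~\ref{sec:factors} and~\ref{sec:nil} respectively, and the examples occupy Section~\ref{sec:sharpness}.

\section{Preliminaries}
\label{sec:preliminaries}

In this section we specify the averages and reduce to a class of them that is symmetric under inversion in $G$.

Let $G$ be a locally compact, second-countable group and let $\Gamma$ be a countable dense subgroup.
Probability spaces are standard, actions are measurable and measure-preserving, and $\sigma$-algebras are taken modulo null sets.
Functions are bounded and, except in Theorem~\ref{thm:step}, real-valued.
We write $T^g f = f \circ T^g$, and $\inv(T)$ for the $\sigma$-algebra of $T$ invariant sets.
The map $g \mapsto T^g f$ is continuous in $\lp^2$, so restricting $T$ to $\Gamma$ does not change $\inv(T)$.
Two actions \define{commute} if every transformation of one commutes with every transformation of the other.
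The \define{relative square} of $\mu$ over a $\sigma$-algebra $\mathscr{D}$ is the measure on $X^2$ that integrates $f \otimes f'$ to $\int \condex{f}{\mathscr{D}} \condex{f'}{\mathscr{D}} \intd\mu$.

Call a Borel probability measure $\rho$ on $G$ \define{generating} if its support generates a dense subgroup, and put $\rho_n = (\rho + \cdots + \rho^{*n})/n$.
Then
\begin{equation}
\label{eqn:meanErgodic}
\lim_{n \to \infty} \int T^g f \intd\rho_n(g) = \condex{f}{\inv(T)}
\end{equation}
in $\lp^2$.
This is von Neumann's theorem for the contraction $\int T^g \intd\rho(g)$, whose fixed vectors are $T$ invariant by strict convexity and continuity.
It follows that conditioning on invariant sets commutes with factor maps.

In \eqref{eqn:average} we allow $m_N$ to be either $\rho_N$ for a generating $\rho$, or normalized left Haar measure on the sets $\Phi_N$ of a left F{\o}lner sequence.
A $\sigma$-algebra $\mathscr{C}$ is \define{characteristic for $f_i$} if $\Lambda_N(f_1,\dots,f_k) \to 0$ in $\lp^2$ whenever $\condex{f_i}{\mathscr{C}} = 0$.
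Given such a $\sigma$-algebra for each $i$, we may replace all the $f_i$ by their conditional expectations at the cost of an error tending to zero.
If $\mathscr{C}$ and $\mathscr{C}'$ are characteristic for $f_i$ then so is $\mathscr{C} \cap \mathscr{C}'$, because alternating the two conditional expectations converges in $\lp^2$ to conditioning on the intersection.

Say that a sequence $m_N$ of probability measures is \define{stationary} if, for some generating $\rho$, both $\rho * m_N - m_N$ and $m_N * \rho - m_N$ tend to zero in total variation.
The sequence $\rho_N$ is stationary.
If $m_N$ is stationary then so is its image $\check m_N$ under inversion.

\begin{lemma}
If $m_N$ comes from a left F{\o}lner sequence then $m_N * \check m_N$ is stationary, and the averages \eqref{eqn:average} along $m_N$ and along $m_N * \check m_N$ have the same limit.
\begin{proof}
Stationarity, for any generating $\rho$, follows from the F{\o}lner property and dominated convergence.
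By \cite[Theorem 1.1]{ZK} the averages converge in $\lp^2$ along every left F{\o}lner sequence, to a limit independent of the sequence.
Since $\Phi_N h_N$ is a left F{\o}lner sequence for any choice of $h_N$, the averages over $\Phi_N h$ converge to this limit uniformly in $h$.
Now integrate in $h$ with respect to $\check m_N$.
\end{proof}
\end{lemma}

Thus in proving that a $\sigma$-algebra is characteristic we may, and will, assume that $m_N$ is stationary.

\section{Cube Measures}
\label{sec:cubes}

In this section we attach a measure and a factor to certain lists of actions, and prove two rules for changing the list.
The actions may be of different locally compact, second-countable groups.
An action on $X$ and the diagonal action on a power of $X$ are denoted by the same letter.

An action $B$ \define{normalizes} an action $A$ if each transformation of $B$ conjugates the group of transformations of $A$ onto itself.
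A list $\bA = (A_1,\dots,A_s)$ is \define{admissible} if $A_j$ normalizes $A_i$ whenever $i < j$.
Write $\bA' = (A_1,\dots,A_{s-1})$.
Define $\mu_\bA$ on $X^{\{0,1\}^s}$ by letting $\mu_\varnothing = \mu$ and letting $\mu_\bA$ be the relative square of $\mu_{\bA'}$ over $\inv(A_s)$.
By induction, any action normalizing every member of a list preserves the measure of that list, so the definition makes sense.
A permutation of coordinates that preserves $\mu_{\bA'}$ commutes with $A_s$, so applying it to both halves of the cube preserves $\mu_\bA$.
In particular $\mu_\bA$ is invariant under the reflections of the cube.

For $s \ge 1$ put
\begin{equation*}
\|f\|_\bA = \Big( \int \prod_{\epsilon} f(x_\epsilon) \intd\mu_\bA \Big)^{1/2^s}.
\end{equation*}
Then $\|f\|_{(A)} = \|\condex{f}{\inv(A)}\|_2$, and for $s \ge 2$ we get from \eqref{eqn:meanErgodic} that
\begin{equation}
\label{eqn:recursion}
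\|f\|_\bA^{2^s} = \lim_{n \to \infty} \int \|f \cdot A_s^g f\|_{\bA'}^{2^{s-1}} \intd\rho_n(g).
\end{equation}
By H\"older's inequality,
\begin{equation}
\label{eqn:holder}
\limsup_{n \to \infty} \int \|f \cdot A_s^g f\|_{\bA'} \intd\rho_n(g) \le \|f\|_\bA^2.
\end{equation}
A \define{dual function} of $\mu_\bA$ is a function on $X$ of the form $\condex{\prod_{\epsilon \ne 0} f_\epsilon(x_\epsilon)}{x_0}$ with all $|f_\epsilon| \le 1$.
Let $\hk_\bA$ be the $\sigma$-algebra generated by the dual functions.
It is invariant under $A_s$ and contains $\inv(A_s)$.
The \define{Host--Kra factor} $\hk_s(T)$ of order $s$ of an action $T$ is $\hk_\bA$ for the list consisting of $s+1$ copies of $T$.
For $G = \mathbb{Z}$ this is the factor of \cite{HK}, by the next lemma.

\begin{lemma}
\label{lem:factor}
Let $\bA$ be admissible.
\begin{enumerate}
\item $\condex{f}{\hk_\bA} = 0$ if and only if $\|f\|_\bA = 0$.
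\item Let $\pi : Y \to X$ be a factor map for all the actions, with $\bA$ admissible on $Y$.
If $f$ is measurable with respect to $\hk_\bA$, or orthogonal to it, then the same is true of $f \circ \pi$ on $Y$.
\end{enumerate}
\begin{proof}
Split the product defining a dual function $\mathcal{D}$ into the part $\Psi^0$ with $\epsilon_s = 0$ and the part $\Psi^1$ with $\epsilon_s = 1$.
Then, with respect to $\mu_{\bA'}$,
\begin{equation}
\label{eqn:dual}
\mathcal{D} = \condex{\Psi^0 \Theta}{x_0}, \qquad \Theta = \condex{\Psi^1}{\inv(A_s)}.
\end{equation}

If $\condex{f}{\hk_\bA} = 0$ then $f$ is orthogonal to all dual functions, so $\|f\|_\bA = 0$.
For the converse it suffices to show that
\begin{equation}
\label{eqn:products}
\Big| \int f \mathcal{D}_1 \cdots \mathcal{D}_r \intd\mu \Big| \le \|f\|_\bA
\end{equation}
for any dual functions $\mathcal{D}_1,\dots,\mathcal{D}_r$.
For $s = 1$ the $\mathcal{D}_j$ are invariant and this is clear.
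For $s \ge 2$ let $\eta$ be the relatively independent joining of $r$ copies $\mathbf{x}^1,\dots,\mathbf{x}^r$ of $\mu_{\bA'}$ over the coordinate $x_0$.
It is $A_s$ invariant.
Put $F = f(x_0) \prod_j \Psi^0_j(\mathbf{x}^j)$.
By \eqref{eqn:dual} the integral in \eqref{eqn:products} equals $\int F \prod_j \Theta_j(\mathbf{x}^j) \intd\eta$.
The product of the $\Theta_j$ is invariant and bounded by $1$, so the square of this integral is at most
\begin{equation*}
\|\condex{F}{\inv(A_s)}\|_2^2 = \lim_{n \to \infty} \iint F \cdot A_s^g F \intd\eta \intd\rho_n(g).
\end{equation*}
The inner integral is that of $f \cdot A_s^g f$ against a product of $r$ dual functions of $\mu_{\bA'}$.
Induction and \eqref{eqn:holder} now give \eqref{eqn:products}.

For (2), induction shows that $\pi$ carries the measure $\mu_\bA$ of $Y$ to that of $X$, so $\|f \circ \pi\|_\bA = \|f\|_\bA$.
Also, \eqref{eqn:dual} and \eqref{eqn:meanErgodic} express $\mathcal{D}$ as a limit of averages of terms, each of which is a translate of one $f_\epsilon$ times a dual function of $\mu_{\bA'}$.
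The same expression holds on $Y$, so by induction $\mathcal{D} \circ \pi$ is the dual function of the $f_\epsilon \circ \pi$.
\end{proof}
\end{lemma}

The first rule is due to Host \cite{Hos} for transformations.

\begin{lemma}
\label{lem:swap}
Exchanging two adjacent, commuting members of an admissible list changes $\mu_\bA$ only by exchanging the corresponding directions of the cube.
\begin{proof}
The construction respects permutations of coordinates, so it is enough to treat a list $(A,B)$.
Let $\Delta$ be the signed measure obtained by exchanging the coordinates $x_{01}$ and $x_{10}$ in $\mu_{(B,A)}$ and subtracting $\mu_{(A,B)}$.
On finite sums of tensor products define symmetric bilinear forms
\begin{align*}
Q_1(\Phi,\Psi) &= \int \Phi(x_{00},x_{01}) \Psi(x_{10},x_{11}) \intd\Delta,\\
Q_2(\Phi,\Psi) &= \int \Phi(x_{00},x_{10}) \Psi(x_{01},x_{11}) \intd\Delta.
\end{align*}
Put $\Phi_b(x) = \Phi(x,B^b x)$.
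For every $m$, using \eqref{eqn:meanErgodic} and commutativity,
\begin{align*}
\int \Phi(x_{00},x_{01}) \Phi(x_{10},x_{11}) \intd\mu_{(A,B)}
&= \lim_{n \to \infty} \int \|\condex{\Phi_b}{\inv(A)}\|_2^2 \intd\rho_n(b)\\
&\le \lim_{n \to \infty} \int \Big\| \int A^a \Phi_b \intd\rho_m(a) \Big\|_2^2 \intd\rho_n(b)\\
&= \Big\| \int A^a \Phi \intd\rho_m(a) \Big\|_{\lp^2(\mu_{(B)})}^2.
\end{align*}
Letting $m \to \infty$ gives $Q_1(\Phi,\Phi) \ge 0$.
Reversing the roles of $A$ and $B$ gives $Q_2(\Phi,\Phi) \le 0$.
The two quadratic forms agree at $f \otimes f$, so both vanish there.
The Cauchy--Schwarz inequality for $Q_2$ then gives
\begin{equation*}
Q_1(f \otimes f', f \otimes f') = Q_2(f \otimes f, f' \otimes f') = 0
\end{equation*}
for all $f,f'$.
By the Cauchy--Schwarz inequality for $Q_1$ we have $Q_1 = 0$, so $\Delta = 0$.
\end{proof}
\end{lemma}

\begin{lemma}
\label{lem:replace}
If $(A,A_2,\dots,A_s)$ and $(B,A_2,\dots,A_s)$ are admissible and $A$ is ergodic then $\|f\|_{(A,A_2,\dots,A_s)} \le \|f\|_{(B,A_2,\dots,A_s)}$.
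\begin{proof}
For $s = 1$ this says $|\int f \intd\mu| \le \|\condex{f}{\inv(B)}\|_2$.
The general case follows by induction from \eqref{eqn:recursion}.
\end{proof}
\end{lemma}

\section{The Characteristic Factors}
\label{sec:factors}

In this section we bound the averages using cube measures, with no ergodicity assumption, and then pass to the Host--Kra factors of single actions.

Fix commuting actions $T_1,\dots,T_k$ and a stationary sequence $m_N$.
Let $\lambda_N$ be the distribution of
\begin{equation}
\label{eqn:points}
(x_1,\dots,x_{k+1}) = (T_{[1,k]}^g x, \dots, T_{[k,k]}^g x, x)
\end{equation}
when $(g,x)$ has distribution $m_N \otimes \mu$.
Every subsequence has a further subsequence along which $\lambda_N$ converges on measurable rectangles to a measure $\lambda$ with marginals $\mu$.
Call such a $\lambda$ a \define{limit joining}.
Its projection $\lambda'$ to the first $k$ coordinates is a limit joining of $T_1,\dots,T_{k-1}$, as the substitution $y = T_k^g x$ shows.
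Let $D$ be the action $T_{[1,k]} \times \cdots \times T_{[k,k]}$ on $X^k$.

\begin{lemma}
\label{lem:vdc}
Suppose $\lambda_N \to \lambda$ along a subsequence.
Then $\lambda'$ is $D$ invariant, $\lambda$ is $D \times I$ invariant, and along that subsequence
\begin{equation}
\label{eqn:vdc}
\limsup_{N} \Big\| \int F(D^g(x,\dots,x)) \intd m_N(g) \Big\|_{\lp^2(\mu)} \le \|\condex{F}{\inv(D)}\|_{\lp^2(\lambda')}
\end{equation}
for every finite sum $F$ of tensor products.
\begin{proof}
We induct on $k$.
The measure $\lambda'$ is invariant under the diagonal action of $T_k$.
By induction it is invariant under $T_{[1,k-1]} \times \cdots \times T_{k-1} \times I$, a statement that is vacuous for $k = 1$.
Hence it is $D$ invariant.

Put $F_n = \int D^h F \intd\rho_n(h)$, where $\rho$ is the measure witnessing stationarity.
Since $\rho_n * m_N - m_N \to 0$, the left-hand side of \eqref{eqn:vdc} is unchanged when $F$ is replaced by $F_n$.
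By Jensen's inequality and dominated convergence its square is therefore at most $\lim_N \int F_n^2 \intd\lambda_N = \int F_n^2 \intd\lambda'$.
Letting $n \to \infty$ proves \eqref{eqn:vdc}.
Applying \eqref{eqn:vdc} to $D^h F - F$ shows that $\lambda$ is $D \times I$ invariant.
\end{proof}
\end{lemma}

For $1 \le i \le k+1$ let
\begin{equation*}
\bA_i = (T_{[i-1,i-1]}, T_{[i-2,i-1]}, \dots, T_{[1,i-1]},\; T_{[i,i]}, T_{[i,i+1]}, \dots, T_{[i,k]}).
\end{equation*}
This list of $k$ actions is admissible: actions indexed by disjoint intervals commute, and each $T_{[i,j]}$ normalizes the actions indexed by its subintervals.
The next estimate is modeled on one of Host \cite{Hos}.
For $i = 1$ and countable amenable groups, compare \cite[Section 4]{Aus}.

\begin{proposition}
\label{prop:control}
If $|f_j| \le 1$ for all $j$ then
\begin{equation*}
\limsup_{N \to \infty} \|\Lambda_N(f_1,\dots,f_k)\|_2 \le \|f_i\|_{\bA_i}
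\end{equation*}
for $1 \le i \le k$.
In particular $\hk_{\bA_i}$ is characteristic for $f_i$.
\begin{proof}
We prove by induction on $k$ both this and the statement that
\begin{equation}
\label{eqn:weakControl}
\Big| \int f_1 \otimes \cdots \otimes f_{k+1} \intd\lambda \Big| \le \|f_i\|_{\bA_i} \qquad (1 \le i \le k+1)
\end{equation}
for every limit joining of every stationary sequence.
Pass to a subsequence along which $\lambda_N \to \lambda$ and apply \eqref{eqn:vdc} to $F = f_1 \otimes \cdots \otimes f_k$.
For $k = 1$ this is the required bound on the norm.
For $k \ge 2$ and $i \le k$ we have
\begin{equation*}
\|\condex{F}{\inv(D)}\|_2^2 = \lim_{n \to \infty} \iint \bigotimes_{j=1}^k \big( f_j \cdot T_{[j,k]}^h f_j \big) \intd\lambda' \intd\rho_n(h) \le \|f_i\|_{\bA_i}^2
\end{equation*}
by \eqref{eqn:weakControl} for $k-1$ actions and \eqref{eqn:holder}.
This proves the bound on the norm, and with it \eqref{eqn:weakControl} for $i \le k$.

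Finally, substitute $y = T_{[1,k]}^g x$ in \eqref{eqn:points} and reverse the order of the coordinates.
This turns $\lambda$ into a limit joining of the actions $T_k,\dots,T_1$ along the stationary sequence $\check m_N$.
The case $i = 1$ of \eqref{eqn:weakControl} for that joining is the case $i = k+1$ for $\lambda$.
\end{proof}
\end{proposition}

\begin{theorem}
\label{thm:hostKra}
Let $T_1,\dots,T_k$ be commuting actions of $G$ such that $T_{[i,j]}$ is ergodic for all $1 \le i \le j \le k-1$.
Then $\hk_{k-1}(T_{[i,k]})$ is characteristic for $f_i$ for every $1 \le i \le k$.
\begin{proof}
First let $i \ge 2$.
Write $\bA_i = (B_1,\dots,B_p,C_1,\dots,C_q,S)$, where $p = i-1 \ge 1$ and $S = T_{[i,k]}$.
The $B_l$ and the $C_l$ are ergodic, and every $B_l$ commutes with $S$ and with each of $C_1,\dots,C_q$.

Use Lemma~\ref{lem:swap} to move $C_1$ to the front of the list and Lemma~\ref{lem:replace} to replace it by $B_1$.
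Do the same with $C_2,\dots,C_q$ in turn.
We reach the list $(B_1,\dots,B_1,B_2,\dots,B_p,S)$, in which every member but the last is ergodic and commutes with $S$.
Now replace the first member by $S$, move this copy of $S$ past the remaining $B_l$, and repeat until only copies of $S$ remain.
All the lists that occur are admissible, so
\begin{equation*}
\|f\|_{\bA_i} \le \|f\|_{(S,\dots,S)}
\end{equation*}
with $k$ copies of $S$ on the right.
The case $i \ge 2$ follows from Proposition~\ref{prop:control} and Lemma~\ref{lem:factor}.

Now suppose $\condex{f_1}{\hk_{k-1}(T_{[1,k]})} = 0$.
By what we have just proved we may assume that $f_j$ is $\hk_{k-1}(T_{[j,k]})$ measurable for each $j \ge 2$.
By Lemma~\ref{lem:vdc} it suffices to show, for every limit joining, that $f_1 \otimes \cdots \otimes f_k$ is orthogonal in $\lp^2(\lambda')$ to every bounded $D$ invariant function $\Theta$.
The $j$th coordinate is a factor map from $(X^k,\lambda',D)$ to $(X,\mu,T_{[j,k]})$.
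So by Lemma~\ref{lem:factor} the function $\Theta \prod_{j \ge 2} f_j(x_j)$ is $\hk_{k-1}(D)$ measurable, while $f_1(x_1)$ is orthogonal to $\hk_{k-1}(D)$.
\end{proof}
\end{theorem}

\section{Nilpotent Factors}
\label{sec:nil}

In this section we show that three commuting ergodic actions force the cube measures to be symmetric, and deduce that the characteristic factors are nilpotent.

We begin with the theorem of Candela and Szegedy.
For a group $H$ write $H_1 = H$ and $H_{d+1} = [H,H_d]$.
Suppose $H$ acts on $X$.
A face $F$ of $\{0,1\}^n$ of codimension $d$ is a subset obtained by fixing $d$ coordinates.
Write $h^F$ for the transformation of $X^{\{0,1\}^n}$ that applies $h$ at the vertices of $F$ and fixes the other coordinates.
Let $H^{[n]}$ be the group generated by all $h^F$ with $F$ of codimension $d$ and $h \in H_{d+1}$, for $0 \le d \le n$.
Put $\nu^{[0]} = \mu$ and let $\nu^{[n+1]}$ be the relative square of $\nu^{[n]}$ over $\inv(H^{[n]})$.

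\begin{theorem}[Section 3 and Theorems 1.2, 5.6 and 5.11 in \cite{CS}]
\label{thm:CS}
Let a countable nilpotent group $H$ act ergodically on $X$.
Then $H^{[n]}$ preserves $\nu^{[n]}$ for every $n$.
For $s \ge 1$ let $\nil$ be the factor generated by the dual functions of $\nu^{[s+1]}$.
\begin{enumerate}
\item $\condex{f}{\nil} = 0$ if and only if $\int \prod_\epsilon f(x_\epsilon) \intd\nu^{[s+1]} = 0$.
\item The factor $\nil$ is isomorphic to a compact $s$-step nilspace with its Haar measure, on which $H$ acts by translations.
If $H$ is finitely generated it is an inverse limit of $s$-step nilsystems.
\end{enumerate}
\end{theorem}

Given an ergodic action $T$ of $G$, the nilpotent group $\Gamma/\Gamma_{s+1}$ acts ergodically on the factor $\inv(\Gamma_{s+1})$.
Let $\nil_s(T)$ be the factor that Theorem~\ref{thm:CS} provides for this action.
By continuity it is $G$ invariant and $G_{s+1}$ acts trivially on it.
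The definition uses only the action of $\Gamma$.

\begin{lemma}
\label{lem:nilFactor}
Let $\pi : Y \to X$ be a factor map of ergodic $\Gamma$ actions.
If $f$ is measurable with respect to $\nil_s$, or orthogonal to it, then the same is true of $f \circ \pi$ on $Y$.
\begin{proof}
Conditioning on $\inv(\Gamma_{s+1})$ commutes with $\pi$, so we may assume that the acting group is $H = \Gamma/\Gamma_{s+1}$.
The groups $H^{[n]}$ are countable and take tensor products to tensor products.
Hence the proof of Lemma~\ref{lem:factor}(2), with \eqref{eqn:meanErgodic} applied to these groups, shows that $\pi$ respects the measures $\nu^{[n]}$ and their dual functions.
Now use Theorem~\ref{thm:CS}(1).
\end{proof}
\end{lemma}

Write $\mu^{[n]}$ for the cube measure of $n$ copies of an action.
Call the action \define{symmetric} if every $\mu^{[n]}$ is invariant under all permutations of the $n$ directions.

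\begin{proposition}
\label{prop:three}
Let $\mathcal{F}$ be a family of ergodic actions on $X$ containing three pairwise commuting members $A,B,C$.
Suppose each member of $\mathcal{F}$ commutes with at least one of these three.
Then all members of $\mathcal{F}$ have the same measures $\mu^{[n]}$, and they are symmetric.
\begin{proof}
We show by induction on $n$ that the members of $\mathcal{F}$ share the measure $\mu^{[n]}$ and have a common $\sigma$-algebra $\inv_n$ of invariant sets for it.
For $n = 0$ this is ergodicity.
If it holds for $n$ then they also share $\mu^{[n+1]}$, the relative square over $\inv_n$.

For $E \in \mathcal{F}$ let $\eta^E$ be the relative square of $\mu^{[n+1]}$ over $\inv(E)$, and let $\sigma$ exchange the last two directions of $\{0,1\}^{n+2}$.
If $E$ and $E'$ commute then $\eta^E$ is the cube measure of the list $(E',E)$ on the space $(X^{\{0,1\}^n},\mu^{[n]})$.
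Lemma~\ref{lem:swap} therefore gives $\eta^E = \sigma \eta^{E'}$.
Going around the triangle,
\begin{equation*}
\eta^A = \sigma\eta^B = \eta^C = \sigma\eta^A.
\end{equation*}
So $\eta^A = \eta^B = \eta^C$ and this measure is $\sigma$ invariant.
Every other $\eta^E$ equals it, since $E$ commutes with one of $A,B,C$.
A relative square determines its $\sigma$-algebra, so the induction is complete.

We have also shown that $\mu^{[n+2]}$ is invariant under the exchange of directions $n+1$ and $n+2$.
This invariance passes to all later cube measures, and these exchanges generate all permutations.
\end{proof}
\end{proposition}

\begin{proposition}
\label{prop:symmetric}
If $T$ is ergodic and symmetric then $\hk_s(T) = \nil_s(T)$ for all $s \ge 1$.
\begin{proof}
Let $\inv_n$ be the $\sigma$-algebra of sets invariant under the diagonal action on $\mu^{[n]}$.
For $h \in \Gamma$, the map $h^F$ preserves $\mu^{[n]}$ when $F$ is either of the faces obtained by fixing the last coordinate.
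By symmetry it does so for every face of codimension one.
Since $[h^F,h'^{F'}] = [h,h']^{F \cap F'}$, induction shows that $h^F$ preserves $\mu^{[n]}$ whenever $F$ has codimension $d \ge 1$ and $h \in \Gamma_d$.

Let $F \subset \{0,1\}^n$ have codimension $d \ge 0$ and let $h \in \Gamma_{d+1}$.
The face $F \times \{1\}$ has codimension $d+1$, so $I \times h^F$ preserves $\mu^{[n+1]}$.
If $\Theta$ is $\inv_n$ measurable it follows that $\int \Theta \cdot \Theta \circ h^F \intd\mu^{[n]} = \int \Theta^2 \intd\mu^{[n]}$, and so $\Theta \circ h^F = \Theta$.
Thus $\inv_n = \inv(\Gamma^{[n]})$.
By induction on $n$, the projection of $\mu^{[n]}$ to the factor $\inv(\Gamma_{s+1})$ is the measure $\nu^{[n]}$ of that factor.

Finally, $\mu^{[s+1]}$ is preserved by $\Gamma_{s+1}$ acting at any single vertex, so
\begin{equation*}
\int \prod_\epsilon f(x_\epsilon) \intd\mu^{[s+1]} = \int \prod_\epsilon \condex{f}{\inv(\Gamma_{s+1})}(x_\epsilon) \intd\nu^{[s+1]}.
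\end{equation*}
By Lemma~\ref{lem:factor} and Theorem~\ref{thm:CS}, the same bounded functions are orthogonal to $\hk_s(T)$ and to $\nil_s(T)$.
Hence the two $\sigma$-algebras coincide.
\end{proof}
\end{proposition}

\begin{theorem}
\label{thm:nil}
Let $k \ge 3$ and let $T_1,\dots,T_k$ be commuting actions of $G$ such that $T_{[i,j]}$ is ergodic for all $1 \le i \le j \le k$.
Then $\nil_{k-1}(T_{[i,k]})$ is characteristic for $f_i$ for every $1 \le i \le k$.
For $i \ge 2$ these factors all equal the factor $\nil_{k-1}$ of the action of $G^k$ defined by $T_1,\dots,T_k$.
\begin{proof}
Let $\mathcal{F}$ consist of all the $T_{[i,j]}$ except $T_{[1,k]}$.
It contains the pairwise commuting actions $T_1,T_2,T_k$, and each member commutes with $T_1$ or with $T_k$.
So Proposition~\ref{prop:three} applies.
Since $T_1,\dots,T_k$ all have the invariant sets $\inv_n$ on $\mu^{[n]}$, the action of $G^k$ has the same cube measures as they do.
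The assertions for $i \ge 2$ now follow from Theorem~\ref{thm:hostKra} and Proposition~\ref{prop:symmetric}.

Suppose $\condex{f_1}{\nil_{k-1}(T_{[1,k]})} = 0$.
We may assume that $f_j$ is $\nil_{k-1}(T_{[j,k]})$ measurable for each $j \ge 2$.
Take a limit joining and decompose $\lambda'$ into components $\lambda'_\omega$ that are ergodic for the restriction of $D$ to $\Gamma$.
As every $T_{[j,k]}$ is ergodic, almost every $\lambda'_\omega$ has all its marginals equal to $\mu$.
By Lemma~\ref{lem:nilFactor}, the function $\prod_{j \ge 2} f_j(x_j)$ is measurable with respect to the factor $\nil_{k-1}$ of $\lambda'_\omega$, and $f_1(x_1)$ is orthogonal to that factor.
So $f_1 \otimes \cdots \otimes f_k$ has integral zero on almost every component, and Lemma~\ref{lem:vdc} shows that the averages tend to zero.
\end{proof}
\end{theorem}

For perfect groups the theorem determines the limit.
The criterion of Bergelson and Rosenblatt (see \cite[Theorem 8.1]{Rob}) reaches the same conclusion by assuming that certain Cartesian products of the actions are ergodic.

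\begin{corollary}
\label{cor:perfect}
Under the hypotheses of Theorem~\ref{thm:nil}, if $[G,G]$ is dense in $G$ then $\Lambda_N(f_1,\dots,f_k) \to \prod_i \int f_i \intd\mu$ in $\lp^2$.
\begin{proof}
The group $\Gamma_k$ is dense in $G$, so the factors $\nil_{k-1}(T_{[i,k]})$ are trivial.
\end{proof}
\end{corollary}

\section{Sharpness}
\label{sec:sharpness}

In this section $G$ is countable and we regard $T_1,\dots,T_k$ as an action of $P = G^k$.
For $1 \le a < b \le k+1$ let $H_{ab} = H_{ba}$ be the subgroup of tuples whose entries in positions $a,\dots,b-1$ are equal and whose other entries are trivial.
It acts through $T_{[a,b-1]}$.
If $\{a,b\} \ne \{c,d\}$ then $H_{ab}$ meets every conjugate of $H_{cd}$ trivially.
The group $P$ will always act on functions on $P$ by right translation.
We use the standard fact that an action permuting independent, identically distributed coordinates with infinite orbits is weakly mixing.

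\begin{lemma}
\label{lem:needed}
In the notation of \eqref{eqn:points}, suppose that $\phi(x_i) = \Psi((x_j)_{j \ne i})$ for all $g$ and $x$, where $\Psi$ is a finite sum of tensor products.
Then $\phi$ is measurable with respect to every $\sigma$-algebra $\mathscr{C}$ that is characteristic for $f_i$.
\begin{proof}
If $\condex{f}{\mathscr{C}} = 0$ then $\int f\phi \intd\mu = \int f(x_i) \Psi \intd\lambda_N$, which tends to zero.
\end{proof}
\end{lemma}

\begin{proposition}
\label{prop:hypotheses}
If $G$ is infinite then Theorem~\ref{thm:hostKra} fails when any one of its ergodicity assumptions is omitted.
For a suitable finite group, Theorem~\ref{thm:nil} fails when $k = 2$.
\begin{proof}
Fix $a < b \le k$ and let $X = \{-1,1\}^{H_{ab} \backslash P}$ with the uniform product measure.
Every $T_{[i,j]}$ other than $T_{[a,b-1]}$ is weakly mixing, so its cube measures are product measures and its Host--Kra factors are trivial.
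But the coordinate $\phi$ at the trivial coset satisfies $\phi(x_a) = \phi(x_b)$, so by Lemma~\ref{lem:needed} the trivial factor is not characteristic for $f_a$.

For the second statement let $Q$ be the alternating group on five letters, $G = Q^3$ and $X = Q^2$.
Put
\begin{equation*}
T_1^{(a,b,c)}(x,y) = (ax,by), \qquad T_2^{(a,b,c)}(x,y) = (xc^{-1},ya^{-1}).
\end{equation*}
These actions commute, and $T_1$, $T_2$ and $T_2T_1$ are transitive.
As $G$ is perfect, the conclusion of Theorem~\ref{thm:nil} would imply that of Corollary~\ref{cor:perfect}.
Then $g \mapsto (T_2^g T_1^g z, T_2^g z)$ would map $G$ onto $X^2$ for each $z \in X$, which is impossible since $|G| < |X|^2$.
\end{proof}
\end{proposition}

Appending $T_3 = I$ to the last example shows that the hypothesis of Theorem~\ref{thm:hostKra} alone does not give nilpotent factors when $k = 3$.

\begin{theorem}
\label{thm:step}
Let $k \ge 3$ and let $G$ be the group of upper unitriangular $k \times k$ integer matrices.
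There are commuting actions with every $T_{[i,j]}$ ergodic such that, for each $i$, the subgroup $G_{k-1}$ acts non-trivially through $T_{[i,k]}$ on every factor that is characteristic for $f_i$.
In particular $\nil_{k-2}(T_{[i,k]})$ is not characteristic for $f_i$.
\begin{proof}
Give the $(r,r')$ entry of a matrix the weight $r'-r$.
By a polynomial of degree at most $d$ on $P$ we mean a real polynomial of weighted degree at most $d$ in the entries of $\gamma_1,\dots,\gamma_k$.
Substituting group words in the $\gamma_l$ for the $\gamma_l$ does not raise the degree, and $\partial_h u(\gamma) = u(\gamma h) - u(\gamma)$ lowers it.

An \define{$ab$-tuple} is a tuple $(\phi_1,\dots,\phi_{k+1})$ with $\phi_a = u$, $\phi_b = -u$ and all other entries zero, where $u$ is a polynomial that is left invariant under $H_{ab}$.
Let $R_d$ be the span of all such tuples of degree at most $d$, over all $a \ne b$.
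It is finite-dimensional and spanned by integer-valued tuples, and $\partial_h R_d \subset R_{d-1}$.
Write $h_j(g)$ for the element of $P$ acting as $T_{[j,k]}^g$, with $h_{k+1}(g) = 1$.
Every $\phi \in R_d$ satisfies
\begin{equation}
\label{eqn:relation}
\sum_{j=1}^{k+1} \phi_j(h_j(g)) = 0 \qquad (g \in G).
\end{equation}

\begin{claim}
For any $a \ne b$, the spaces $\partial_h R_{k-1}$ with $h \in H_{ab}$ span $R_{k-2}$.
\end{claim}
\begin{proof}
First take a $cd$-tuple with $\{c,d\} \ne \{a,b\}$, given by $u$ of degree at most $k-2$.
Choose integers $n_1,\dots,n_{k+1}$ with $n_c = n_d$ and $|n_a - n_b| = 1$.
Let $\chi(\gamma) = \sum_l (n_{l+1}-n_l) \psi(\gamma_l)$, where $\psi$ is the $(1,2)$ entry.
This is a homomorphism $P \to \mathbb{Z}$ that vanishes on $H_{cd}$, and $\chi(h) = 1$ for some $h \in H_{ab}$.
Put
\begin{equation*}
v(\gamma) = \sum_{j=1}^{\chi(\gamma)} u(\gamma h^{-j}) = \sum_{m \ge 0} \partial_h^m u(\gamma) \sum_{j=1}^{\chi(\gamma)} \binom{-j}{m},
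\end{equation*}
with the usual convention for sums with a negative upper limit.
The last sum is a polynomial of degree $m+1$ in $\chi$.
So $v$ has degree at most $k-1$, is left invariant under $H_{cd}$, and satisfies $\partial_h v = u$.

Now take an $ab$-tuple given by $u$ of degree at most $k-2$.
List the $k$ groups $H_{am}$, $m \ne a$, as $A_1,\dots,A_k$ in the order of $\bA_a$.
Each $\gamma \in P$ is uniquely a product $\alpha_k \cdots \alpha_1$ with $\alpha_l \in A_l$, and the entries of the $\alpha_l$ are words in those of $\gamma$.
By admissibility, left multiplication by $A_l$ changes only $\alpha_l$, and can give it any value.
Expand $u$ into monomials in the matrix entries of the $\alpha_l$.
No monomial involves the factor from $H_{ab}$.
There are $k-1$ other factors and the degree is at most $k-2$, so each monomial also omits the factor from some $H_{am}$ with $m \ne b$.
It is then left invariant under $H_{ab}$ and $H_{am}$, hence under $H_{mb}$.
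Its $ab$-tuple is thus the sum of an $am$-tuple and an $mb$-tuple, and these were treated above.
\end{proof}

Let $L$ be the lattice of integer-valued tuples in $R_{k-2}$.
For $\phi \in R_{k-1}$ let $X$ be the torus $(\phi + R_{k-2})/L$ with Haar measure.
The group $P$ acts on $X$ by unipotent affine maps.
Suppose an $H_{ab}$ invariant function has a non-zero Fourier coefficient at the character given by a non-zero functional $\ell$ on $R_{k-2}$ with $\ell(L) \subset \mathbb{Z}$.
Then $\ell$ has a finite $H_{ab}$ orbit, so by unipotence it is fixed, and invariance forces $\ell(\partial_h \phi) \in \mathbb{Z}$ for all $h \in H_{ab}$.
By the claim, $\ell \circ \partial_h$ is non-zero on $R_{k-1}$ for some such $h$, so this happens only for a null set of $\phi$.
There are countably many $\ell$, so for almost every $\phi$ all the $T_{[i,j]}$ are ergodic.

For a tuple $\xi \in X$ put $f_j(\xi) = \exp(2\pi\sqrt{-1}\,\xi_j(1))$.
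By \eqref{eqn:relation} we have $\prod_j f_j(x_j) = 1$ in the notation of \eqref{eqn:points}.
By Lemma~\ref{lem:needed}, $f_i$ is measurable with respect to every factor that is characteristic for the $i$th function.
Let $c \in G_{k-1}$ be the elementary matrix with $(1,k)$ entry $1$.
Polynomials of degree at most $k-2$ do not involve the $(1,k)$ entries, so $f_i$ is an eigenfunction of $T_{[i,k]}^c$ with frequency $\phi_i(h_i(c)) - \phi_i(1)$.
This linear functional of $\phi \in R_{k-1}$ is non-zero: take $u$ to be the $(1,k)$ entry of $\gamma_k$, and use its $(i-1)i$-tuple if $i \ge 2$ and its $12$-tuple if $i = 1$.
So for almost every $\phi$ all these frequencies are irrational.
\end{proof}
\end{theorem}

We turn to actions with no ergodicity assumption.
Recall from \cite{Rob} that $\mathscr{C}_{1,1} = \inv(T_1)$, and that $\mathscr{C}_{l,1}$ corresponds to the functions almost-periodic for $T_{[1,l]}$ over $\mathscr{C}_{l-1,1}$.
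By \cite[Theorem 5.1]{Rob}, $\mathscr{C}_{k,1}$ is characteristic for $f_1$ along F{\o}lner sequences.

\begin{theorem}
\label{thm:compact}
Let $G$ be an infinite, countable, amenable group whose non-trivial conjugacy classes are infinite, and average along a F{\o}lner sequence.
Let $k \ge 2$ and let $K$ be a finite group acting transitively on a set $\Omega$.
There are commuting actions $T_1,\dots,T_k$ with the following properties.
\begin{enumerate}
\item $\mathscr{C}_{k,1}$ is the smallest $\sigma$-algebra that is characteristic for $f_1$.
\item $\mathscr{C}_{k-1,1}$ is characteristic for $f_1$ in each of the shorter averages obtained by setting one of $f_2,\dots,f_k$ equal to $1$.
\item For the action $T_{[1,k]}$, the extension $\mathscr{C}_{k,1} \to \mathscr{C}_{k-1,1}$ is a skew product with fiber $\Omega$, defined by an ergodic cocycle with values in $K$.
\end{enumerate}
\begin{proof}
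Put $A_l = H_{1,l+1}$.
Let $\tilde X$ be the space of tuples of functions
\begin{equation*}
u_1,\dots,u_{k-1} : P \to K, \qquad u_k : P \to \Omega, \qquad v_2,\dots,v_k : P \to K,
\end{equation*}
with $u_l$ left invariant under $A_l$ and $v_l$ left invariant under $H_{l,l+1}$.
Give it the measure for which all the values, one for each function and coset, are independent and uniform.
Consider the compact group of tuples $\kappa_1,\dots,\kappa_{k-1} : P \to K$ with $\kappa_l$ left invariant under $A_l$ and $H_{l+1,l+2}$.
With $\kappa_0 = 1$, it acts on $\tilde X$ by
\begin{equation*}
u_l \mapsto \kappa_{l-1} u_l \kappa_l^{-1} \quad (l < k), \qquad u_k \mapsto \kappa_{k-1} u_k, \qquad v_l \mapsto \kappa_{l-1} v_l.
\end{equation*}
This action preserves the measure and is normalized by $P$.
Our system is the factor $\mathscr{B}$ consisting of its invariant sets.

For $\gamma \in P$ let $\gamma^{(l)}$ be $\gamma$ with its first $l$ entries replaced by $1$.
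The coordinates $u_l(\gamma^{(l)})$ are fixed by $A_l$.
Every other coordinate has an infinite $A_l$ orbit.
Indeed, the stabilizer of $u_l(\gamma)$ in $A_l \cong G$ is the centralizer of $\gamma_1^{-1}\gamma_2,\dots,\gamma_1^{-1}\gamma_l$, which has infinite index unless $\gamma_1 = \cdots = \gamma_l$, and the remaining stabilizers are trivial.

For non-empty $E \subset \{1,\dots,k\}$ let $\mathscr{Y}_E$ be generated by the $u_l(\gamma^{(l)})$ with $l \in E$.
Let $\mathscr{C}_E \subset \mathscr{B}$ be built like $\mathscr{C}_{k,1}$, using only the actions $A_l$ with $l \in E$, in increasing order.
If $m = \max E$ then $\mathscr{Y}_E$ is $A_m$ invariant, and $\tilde X$ is the product of $\mathscr{Y}_E$ and a weakly mixing $A_m$ system.
Almost-periodic functions are orthogonal to relatively weakly mixing ones \cite[Theorem 4.6]{Rob}, so induction on $|E|$ gives
\begin{equation}
\label{eqn:upper}
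\mathscr{C}_E \subset \mathscr{B} \cap \mathscr{Y}_E.
\end{equation}

Put
\begin{equation*}
p(\gamma) = u_1(\gamma^{(1)}) \cdots u_{k-1}(\gamma^{(k-1)}), \qquad z = p(1) u_k(1),
\end{equation*}
and let $\mathscr{W}$ be generated by the functions $p(\gamma)p(1)^{-1}$.
These functions and $z$ are $\mathscr{B}$ measurable.
We have $\kappa_l(\gamma^{(l)}) = \kappa_l(\gamma^{(l+1)})$, and the values $\kappa_l(\gamma^{(l+1)})$ can be prescribed freely.
Choose $\kappa_{k-1}(1) = p(1)$, and then $\kappa_{k-2},\dots,\kappa_1$ in turn so that $u_l(\gamma^{(l)})$ becomes $1$ for $2 \le l \le k-1$.
This turns $u_1(\gamma^{(1)})$ into $p(\gamma)p(1)^{-1}$ and $u_k(1)$ into $z$.
So by \eqref{eqn:upper},
\begin{equation}
\label{eqn:inclusions}
\mathscr{C}_{k-1,1} \subset \mathscr{W}, \qquad \mathscr{C}_{k,1} \subset \mathscr{W} \vee \sigma(z).
\end{equation}
If $E$ omits some $l < k$, we can instead choose $\kappa_{k-1},\dots,\kappa_l$ to move $u_k(1)$ to a base point and to make the relevant values of $u_{k-1},\dots,u_{l+1}$ trivial, without changing $u_1,\dots,u_{l-1}$.
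Functions measurable with respect to $\mathscr{B} \cap \mathscr{Y}_E$ therefore do not involve $u_k$, and $\mathscr{C}_E \subset \mathscr{W}$.

For the reverse inclusions put $v_1 = 1$ and consider the $\mathscr{B}$ measurable functions
\begin{equation*}
y_l(\gamma) = v_l(\gamma^{(l)})^{-1} u_l(\gamma^{(l)}) v_{l+1}(\gamma^{(l+1)}) \quad (l < k), \qquad y_k = v_k(1)^{-1} u_k(1).
\end{equation*}
In the notation of \eqref{eqn:points}, $u_l(\gamma^{(l)})$ takes the same value at $x_1$ and $x_{l+1}$, while $v_l(\gamma^{(l)})$ takes the same value at $x_l$ and $x_{l+1}$.
Hence
\begin{equation*}
y_1(\gamma)(x_2) \cdots y_{k-1}(\gamma)(x_k) = p(\gamma)(x_1) \cdot v_k(1)(x_k).
\end{equation*}
It follows that the value of $p(\gamma)p(1)^{-1}$ at $x_1$ is determined by finitely many finite-valued $\mathscr{B}$ measurable functions of $x_2,\dots,x_k$.
Using $y_k(x_{k+1})$ as well, the same is true of $z$.
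By Lemma~\ref{lem:needed}, every $\sigma$-algebra that is characteristic for $f_1$ contains $\mathscr{W} \vee \sigma(z)$.
The same lemma for $T_1,\dots,T_{k-1}$ shows that $\mathscr{C}_{k-1,1}$ contains $\mathscr{W}$.
Thus both inclusions in \eqref{eqn:inclusions} are equalities, and (1) holds.

Setting $f_j = 1$ gives the average for the $k-1$ actions obtained by merging $T_{j-1}$ and $T_j$.
For these, Robertson's factor is $\mathscr{C}_E$ with $E = \{1,\dots,k\} \setminus \{j-1\}$, so (2) holds.

Finally, $p(\gamma)$ depends only on $\gamma^{(1)}$, and as $\gamma^{(1)}$ varies these functions are independent, uniform and independent of $u_k(1)$.
So $p(1)$ and $z$ are each uniform and independent of $\mathscr{W}$.
The transformation $T_{[1,k]}^g$ multiplies both on the left by the $\mathscr{W}$ measurable cocycle $p(g,\dots,g)p(1)^{-1}$.
The associated $K$ extension is generated by the $p(\gamma)$, which $T_{[1,k]}$ permutes with infinite orbits.
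It is therefore ergodic, proving (3).
\end{proof}
\end{theorem}

The theorem applies, for example, to the lamplighter group.
Taking $K$ to be the symmetric group on a five-point set $\Omega$ gives, for every $k \ge 2$, a top extension whose structure group has no transitive abelian normal subgroup.
So without ergodicity the compact extensions in \cite[Theorem 5.1]{Rob} cannot in general be replaced by abelian extensions, even ones twisted by automorphisms.

\end{document}
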